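\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Symmetric Private Polynomial Computation at a Rate Independent of the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns $X$-secure $T$-colluding symmetric Private Polynomial Computation (PPC). A system of $N$ servers stores $M$ files of $LK$ symbols over $\F_q$ so that any $K+X$ servers can recover them, and a user privately evaluates a polynomial of degree $G$ on the files. With $B$ Byzantine and $U$ unresponsive servers, the best known rate is $1-\frac{G(K+X-1)+T+2B}{N-U}$. It is due to Zhu, Yan, Tang and Li, who conjectured it to be optimal. We show that the dependence on $G$ disappears when the files are encoded jointly and the queries may depend on earlier answers. For every $\eps>0$, a number of servers that is polynomial in $1/\eps$ and independent of $G$, $M$ and $q$ suffices to compute \emph{every} function at rate $1-\eps$, with zero error and perfect privacy, when $L$ is a suitable multiple of $q^M$. Two schemes are given. The first is explicit, tolerates Byzantine and unresponsive servers, and stores $(1+\eps)ML$ symbols per server. The second, for $B=U=0$, stores $ML+O(N+\log(ML))$ symbols per server, where $ML$ is the size attained by MDS codes. Thus the optimal rate at the MDS storage cost tends to one with $N$, uniformly in the degree.
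\end{abstract}

\begin{IEEEkeywords}
Private information retrieval, symmetric private polynomial computation, joint storage codes, coded multicasting.
\end{IEEEkeywords}

\section{Introduction}
Private computation allows a user to evaluate a function of remotely stored files without telling the servers which function it is. The subject began with linear functions of replicated files \cite{SJ,MM}. Karpuk \cite{Karpuk}, Obead \emph{et al.} \cite{Obead}, and Raviv and Karpuk \cite{RK} extended it to polynomials of Maximum Distance Separable (MDS) coded files, a problem known as Private Polynomial Computation (PPC). Zhu, Yan, Tang and Li \cite{Zhu} treated the general setting with $X$-secure $(N,K+X)$ MDS storage, $T$ colluding, $B$ Byzantine and $U$ unresponsive servers, and a user who must learn nothing but the result. For polynomials of degree $G$ they achieved the rate
\begin{equation}\label{eq:old}
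R_{\mathrm{Lag}}=1-\frac{G(K+X-1)+T+2B}{N-U},
\end{equation}
and they conjectured that their scheme is optimal.

The term $G(K+X-1)$ is the main limitation of this theory. It comes from Lagrange coded computing \cite{LCC}, and it means that a system of fixed size can serve only functions of small degree. Several converses suggest that it is unavoidable. For $G=1$ and $X=0$, the rate \eqref{eq:old} is asymptotically optimal within classes of linear schemes \cite{Holzbaur,SunZhang}. Linear homomorphic secret sharing of separately shared inputs has rate at most $1-GX/N$ \cite{Fosli}. Even one product of two Reed--Solomon coded symbols costs almost as much to download as both symbols \cite{BW}.

These converses concern linear codes or separately encoded files, and one round of queries. In Private Information Retrieval (PIR), joint encoding is known to improve the rate for some parameters \cite{SunTian,Xu}, and several rounds can reduce the storage \cite{SJmulti}. We show that in PPC the two together remove the degree from the problem. Fix $K,X,T,B,U$ and $\eps>0$.
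\begin{itemize}
\item Scheme I (Theorem \ref{thm:one}) computes every function of the files at rate at least $1-\eps$. It is explicit, uses $O(\eps^{-2X-3})$ servers and $2X+2$ rounds, and its storage is $1+\eps$ times the MDS size.
\item Scheme II (Theorem \ref{thm:two}), for $B=U=0$, achieves the same rate with a number of servers polynomial in $1/\eps$. Its storage exceeds the MDS size only by an additive term that is logarithmic in the file length.
\end{itemize}
Both schemes have zero error and perfect privacy. Neither number of servers depends on the degree, the number of files or the field. In particular, there are parameters for which \eqref{eq:old} is positive and arbitrarily close to zero, while a rate arbitrarily close to one is achievable. The price is a file length of order $q^M$ and an upload proportional to the file length. Remark \ref{rem:model} states exactly how the model relates to that of \cite{Zhu}.

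The starting point is known in secure multi-party computation. Laud \cite{Laud} performs many table look-ups at once by two secret permutations and a prefix sum, and a secret permutation can be applied as a product of factors held by different parties \cite{LWZ}. Storing those factors already gives a constant rate at a constant storage overhead. Our contribution is to bring both constants to one. For the rate, we adapt coded multicasting \cite{MAN,CDC} to a sequence of permutations, so that no server needs two factors of the same product as side information. For the storage, we replace replicated factors by independent ones and then thin the resulting code until any $K+X$ servers determine the files. Private products of matrices were also studied in \cite{TM}, with matrices known to all servers.

Section \ref{sec:model} gives the model. Sections \ref{sec:one} and \ref{sec:two} construct the two schemes, and Section \ref{sec:proof} proves their feasibility and performance. Section \ref{sec:comp} compares them with earlier work, and Section \ref{sec:concl} concludes.

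We use the following notation.
\begin{itemize}
\item $[n]=\{1,\ldots,n\}$ and $\mb y_{\mc T}=(\mb y_n)_{n\in\mc T}$. Entropies and sizes are measured in symbols of $\F_q$.
\item $Q=q^M$, and $\mathfrak S$ is the group of $2Q\times 2Q$ permutation matrices. Since $2Q\le q^{M+1}$, an element of $\mathfrak S$ can be stored in $2Q(M+1)\le 4MQ$ symbols.
\item $\bm\Sigma$ maps a vector of $\F_q^{2Q}$ to its vector of prefix sums, and $\mb P$ maps it to its first $Q$ coordinates.
\end{itemize}

\section{System Model}\label{sec:model}
The dataset $\mb W$ consists of $M$ independent uniform files in $\F_q^{L\times K}$. The $M$ symbols at one position form a \emph{record}, so $\mb W$ is a list of $LK$ records from $\F_q^M$. A list of $Q$ records is called a \emph{page}. Throughout, $K,T\ge1$ and $X,B,U\ge0$.

A randomized encoder maps $\mb W$ to the server contents $\mb y_1,\ldots,\mb y_N$. They must satisfy
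\begin{itemize}
\item \textbf{Recovery and $X$-Security:}
\begin{equation}\label{eq:storage}
H(\mb W|\mb y_{\mc K})=0\ \text{ if }|\mc K|=K+X,\qquad I(\mb W;\mb y_{\mc X})=0\ \text{ if }|\mc X|=X.
\end{equation}
\end{itemize}
For $\mc X\subset\mc K$ these give $MLK=I(\mb W;\mb y_{\mc K}|\mb y_{\mc X})\le\sum_{n\in\mc K\setminus\mc X}H(\mb y_n)$. Hence the MDS size of $ML$ symbols per server cannot be improved.

The user chooses an index $\theta$ and wants the list $\mb V$ of the values of $\phi=\phi^{(\theta)}$ on the $LK$ records. We take the candidates to be \emph{all} functions $\F_q^M\to\F_q$, which covers every set of polynomials of every degree. The servers share randomness $\mc F$ that is hidden from the user. The variables $\theta$, $(\mb W,\mb y_{[N]})$, $\mc F$ and the user's randomness $\mc G$ are independent.

Communication proceeds in rounds and takes place only between the user and the servers. A query is a function of $\theta$, $\mc G$ and the earlier answers. The prescribed answer of server $n$ is a function of $\mb y_n$, $\mc F$ and the queries it has received. In each round, up to $B$ answers may be wrong and up to $U$ may be missing. Let $\mb q_n$ denote all queries to server $n$, and let $\mb A$ denote all prescribed answers. We require:
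\begin{itemize}
\item \textbf{Correctness:} The user always recovers $\mb V$.
\item \textbf{User-Privacy:} For every set $\mc T$ of at most $\max\{X,T\}$ servers,
\begin{equation}\label{eq:user}
I(\mb q_{\mc T};\theta,\mb W,\mb y_{[N]}\,|\,\mb y_{\mc T},\mc F)=0.
\end{equation}
\item \textbf{Server-Privacy:}
\begin{equation}\label{eq:server}
I(\mb A,\mc G;\mb W,\mb y_{[N]}\,|\,\theta,\mb V)=0.
\end{equation}
\end{itemize}
Condition \eqref{eq:user} implies that the whole view of $T$ servers is independent of $\theta$. It also implies that the whole view of $X$ servers is independent of $\mb W$, after any number of executions with fresh $\mc F$ and $\mc G$. As in \cite{Zhu}, server-privacy does not cover what a Byzantine server chooses to disclose.

The \emph{PPC rate} $R_p$ is $LK$ divided by the number of symbols downloaded over all rounds. It is at most one, since the user may ask for a file. The \emph{secrecy rate} is $R_s=H(\mc F)/(LK)$.

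\begin{Remark}\label{rem:model}
The formal conditions of \cite{Zhu} exclude neither joint nonlinear encoding nor adaptive queries, although the scheme there uses neither. Our privacy conditions imply those of \cite{Zhu}. There an answer depends only on the current query, which can be arranged by resending earlier queries. The one formal condition that we relax is the exact equality $H(\mb y_n)=ML$. Nothing below contradicts the conjecture of \cite{Zhu} for separately encoded files and nonadaptive queries.
\end{Remark}

\section{An Explicit Scheme Based on Permutation Encoding}\label{sec:one}
Scheme I rests on three lemmas. The first turns the evaluation of any function into a linear map whose description is as short as the data, up to a constant factor. Enumerate $\F_q^M$ as $\xi_1,\ldots,\xi_Q$ and put
\[
\mb v_\phi=\big(\phi(\xi_1),\,\phi(\xi_2)-\phi(\xi_1),\,\ldots,\,\phi(\xi_Q)-\phi(\xi_{Q-1}),\,0,\ldots,0\big)^{\mathsf T}\in\F_q^{2Q}.
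\]

\begin{Lemma}[After Laud \cite{Laud}]\label{lem:page}
For every page $(x_1,\ldots,x_Q)$ there are $\bm\pi,\bm\pi'\in\mathfrak S$ such that $\mb P\bm\pi'\bm\Sigma\bm\pi\mb v_\phi=(\phi(x_1),\ldots,\phi(x_Q))^{\mathsf T}$ for all $\phi$.
\end{Lemma}
\begin{IEEEproof}
Let $\bm\pi$ keep the first $Q$ entries in order and place, directly after the $i$-th, one of the $Q$ trailing zeros for each occurrence of $\xi_i$ in the page. The prefix sum at such a zero is $\phi(\xi_i)$. Let $\bm\pi'$ move these $Q$ sums to the positions of the corresponding records.
\end{IEEEproof}

The second lemma is a form of the degree-one schemes of \cite{JJ,Zhu}. Given $E,\tau\ge1$ and $\chi\ge0$, put
\[
R=E+\tau+\chi+2B+U,\qquad e=\lceil\log_2(2R)\rceil,
\]
and fix distinct elements $\alpha_1,\ldots,\alpha_R,\beta_1,\ldots,\beta_E$ of $\F_{q^e}$.

\begin{Lemma}[Lagrange Retrieval]\label{lem:lag}
For $(\ell,t)\in[E]\times[e]$, let $\mb F_{\ell,t}(\alpha)$ be matrix polynomials over $\F_{q^e}$, of equal size and of degree at most $\chi$, such that $\mb F_{\ell,t}(\beta_\ell)$ has entries in $\F_q$. Suppose that server $n\in[R]$ knows every $\mb F_{\ell,t}(\alpha_n)$, that all $R$ servers know vectors $\mb o_{\ell,t}$ over $\F_q$, and that the user knows vectors $\mb z_{\ell,t}$ over $\F_q$. In one round the user can obtain all the outputs $\mb F_{\ell,t}(\beta_\ell)\mb z_{\ell,t}+\mb o_{\ell,t}$, using at most $R/E$ downloaded symbols and $(\tau+\chi)/E$ common random symbols per output symbol. For fixed inputs, any $\tau$ queries are jointly uniform. For fixed inputs and queries, the law of the prescribed answers depends only on the outputs.
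\end{Lemma}
\begin{IEEEproof}
Let $\omega_1,\ldots,\omega_e$ be a basis of $\F_{q^e}$ over $\F_q$. Let $\lambda_1,\ldots,\lambda_E$ be the Lagrange basis polynomials of $\beta_1,\ldots,\beta_E$, and let $\Pi(\alpha)=\prod_\ell(\alpha-\beta_\ell)$. The user draws uniform vector polynomials $\bm\nu_{\ell,t}$ of degree less than $\tau$, and the servers share a uniform vector polynomial $\bm\psi$ of degree less than $\tau+\chi$. Define
\begin{align}
\bm\rho_{\ell,t}(\alpha)&=\omega_t\lambda_\ell(\alpha)\mb z_{\ell,t}+\Pi(\alpha)\bm\nu_{\ell,t}(\alpha),\label{eq:rho}\\
\bm\zeta(\alpha)&=\sum_{\ell,t}\big(\mb F_{\ell,t}(\alpha)\bm\rho_{\ell,t}(\alpha)+\omega_t\lambda_\ell(\alpha)\mb o_{\ell,t}\big)+\Pi(\alpha)\bm\psi(\alpha).\notag
\end{align}
Server $n$ receives all $\bm\rho_{\ell,t}(\alpha_n)$ and returns $\bm\zeta(\alpha_n)$. Since $\deg\bm\zeta<R-2B-U$, Reed--Solomon decoding gives $\bm\zeta$. The outputs are the coordinates of the vectors $\bm\zeta(\beta_\ell)$ in the basis $(\omega_t)$. Any $\tau$ queries are uniform because $\Pi(\alpha_n)\ne0$. Finally, $\bm\psi$ makes $\bm\zeta$ uniform among the polynomials of degree less than $E+\tau+\chi$ with the given values at the $\beta_\ell$.
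\end{IEEEproof}

Applying a product of secret matrices one factor at a time costs one downloaded vector per factor. The third lemma makes all factors but the last almost free. Consider a vector $\mb v$ and, for each word $j\in[r]^h$, a chain of matrices $\mb M_{1,j},\ldots,\mb M_{h+1,j}$ whose sizes do not depend on $j$. Put $\mb u_{0,j}=\mb v$ and $\mb u_{s,j}=\mb M_{s,j}\mb u_{s-1,j}$. Introduce one \emph{party} for each word $w$ over $[r]$ of length at most $h$. Party $w$ holds exactly one factor of each chain $j$, namely
\begin{equation}\label{eq:hold}
\mb M_{1+|w\wedge j|,\,j},
\end{equation}
where $|w\wedge j|$ is the length of the longest common prefix. If $|w|=h$, the message of party $w$ is $\mb u_{h+1,w}$. If $|w|=s<h$, its message is the list of sums
\begin{equation}\label{eq:sum}
\mb a_{w,w'}=\sum_{b\in[r]}\mb u_{s+1,\,wbw'},\qquad w'\in[r]^{h-s-1}.
\end{equation}

\begin{Lemma}[Cancellation]\label{lem:cancel}
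The message of party $w$ is a linear function of $\mb v$ and of the messages of the proper prefixes of $w$. The matrix of this function is determined by the factors \eqref{eq:hold}.
\end{Lemma}
\begin{IEEEproof}
We show by induction on $t\le|w|$ that party $w$ can compute $\mb u_{t,j}$ in this way for every $j$ with $|w\wedge j|\ge t$. For $t=0$ this vector is $\mb v$. For $t\ge1$, write $j=\bar w\,w_t\,w'$, where $\bar w$ is the prefix of $w$ of length $t-1$. By \eqref{eq:sum},
\[
\mb u_{t,j}=\mb a_{\bar w,w'}-\sum_{b\ne w_t}\mb M_{t,\,\bar wbw'}\,\mb u_{t-1,\,\bar wbw'}.
\]
Each word $\bar wbw'$ in this sum shares a prefix of length exactly $t-1$ with $w$. So the party holds the matrix by \eqref{eq:hold}, and it knows the vector by induction. Finally, the party holds $\mb M_{|w|+1,j}$ for every $j$ that extends $w$, and this gives its message.
\end{IEEEproof}

\begin{Remark}[Pads]\label{rem:pads}
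In both schemes, every query is a fixed linear function of $\mb v_\phi$, the user's random vectors, and intermediate vectors obtained earlier. We describe the schemes as if intermediate vectors reached the user in the clear. In fact the servers add a fresh uniform pad from $\mc F$ to each of them, through $\mb o_{\ell,t}$ when Lemma \ref{lem:lag} is used. The user proceeds unchanged. Each query is then shifted by a fixed linear function of $\mc F$, which its recipient subtracts. Thus the pads affect neither correctness nor \eqref{eq:user}. Given $\theta,\mb W,\mb y_{[N]}$ and $\mc G$, the padded vectors are independent and uniform.
\end{Remark}

\subsection{Storage Codes}
Let $0<\eps<1$. Use Lemma \ref{lem:lag} with $\tau=\max\{X,T\}$, $\chi=0$ and $E=\lceil2(\tau+2B+U)/\eps\rceil$, and set
\[
h=2X+1,\qquad r=\lceil4h/\eps\rceil,\qquad C=\lceil4K/\eps\rceil,\qquad N_1=2CRr^h .
\]
Let $N\ge N_1$ and $e'=\lceil\log_2(N+K)\rceil$, and let $L$ be a multiple of $L_1Q$, where $L_1=e'CeEr^h$.

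The first part of the storage is a secure Lagrange code over $\F_{q^{e'}}$ \cite{LCC,Zhu}. Each set of $K$ data symbols over this field fixes the values at $K$ points of an otherwise uniform polynomial of degree less than $K+X$. The servers store its values at $N$ other points. This part has $ML$ symbols per server and satisfies \eqref{eq:storage}.

For the second part, form $C$ disjoint \emph{clusters} of servers. A cluster contains a separate \emph{committee} of $R$ servers for each of the fewer than $2r^h$ parties. Cut $\mb W$ into pages and divide them equally among the clusters. Inside a cluster, group the pages into \emph{instances} of $r^h$ pages, indexed by $j\in[r]^h$. For each page, choose independent uniformly random factorizations in $\mathfrak S$,
\[
\bm\pi=\bm\pi_{X+1}\cdots\bm\pi_1,\qquad\bm\pi'=\bm\pi_{2X+2}\cdots\bm\pi_{X+2},
\]
of the permutations in Lemma \ref{lem:page}. The chain of the page is $\mb M_{s,j}=\bm\pi_s$, except that $\mb M_{X+1,j}=\bm\Sigma\bm\pi_{X+1}$ and $\mb M_{2X+2,j}=\mb P\bm\pi_{2X+2}$. Every member of committee $w$ stores the permutations in \eqref{eq:hold} for every instance of its cluster.

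\subsection{Construction of Scheme I}
The user sets $\mb v=\mb v_\phi$. In round $s+1$, for $s=0,\ldots,h$, it obtains the messages of all parties $w$ with $|w|=s$. To do so it runs Lemma \ref{lem:lag} with committee $w$ on $eE$ instances at a time. For each instance, $\mb F_{\ell,t}$ is the matrix of Lemma \ref{lem:cancel}, and $\mb z_{\ell,t}$ consists of $\mb v_\phi$ and the messages of the proper prefixes of $w$. The messages \eqref{eq:sum} are the intermediate vectors. The messages $\mb u_{h+1,j}$ of the last round are not padded.

\subsection{Illustrative Example}
To illustrate Lemma \ref{lem:cancel}, take $r=h=2$, so that there are four chains of three factors. The empty word holds all first factors and sends $\mb u_{1,11}+\mb u_{1,21}$ and $\mb u_{1,12}+\mb u_{1,22}$. Party $1$ holds $\mb M_{2,11},\mb M_{2,12},\mb M_{1,21},\mb M_{1,22}$. It cancels $\mb u_{1,21}$ and $\mb u_{1,22}$, and sends $\mb u_{2,11}+\mb u_{2,12}$. Party $11$ holds $\mb M_{3,11},\mb M_{2,12},\mb M_{1,21},\mb M_{1,22}$. It finds $\mb u_{1,12}$ in the same way, cancels $\mb u_{2,12}$, and sends $\mb u_{3,11}$. Four intermediate vectors are sent in total, instead of eight.

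\section{A Scheme at the MDS Storage Size}\label{sec:two}
In this section $B=U=0$. Scheme I stores each factor at many servers. This cannot be afforded at the MDS size, where the contents of any $K+X$ servers are essentially independent. We therefore design a protocol that works for a whole family of admissible storage words, in which any $K+X$ coordinates can be rerandomized freely. The next lemma, proved in Appendix \ref{app:thin}, turns such a family into a storage code.

\begin{Lemma}[Thinning]\label{lem:thin}
Let $N\ge K+X$, and let $\mc Y_1,\ldots,\mc Y_N$ be sets of size at most $q^{ML}$. Let a finite group $\mc H$ act on each $\mc Y_n$, so that its action on the product of any $K+X$ of these sets is transitive. For each dataset $\mb W$, let $\mc R_{\mb W}\subseteq\prod_n\mc Y_n$ be nonempty and $\mc H$-invariant. Then there is an encoder satisfying \eqref{eq:storage} that picks a word of $\mc R_{\mb W}$ and gives server $n$ its $n$-th coordinate together with further symbols, for a total of at most $ML+O(N+\log(ML))$ symbols. The implied constant is absolute.
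\end{Lemma}

Our admissible words come from graphs, in the spirit of connectivity-based secret sharing \cite{Beimel} and of Kilian's randomization of group products \cite{Kilian}. In a \emph{frame graph}, each vertex $a$ has a \emph{frame} $\mb g_a\in\mathfrak S$. Each directed edge $a\to b$ has the \emph{label} $\mb g_b\mb g_a^{-1}$, which is stored by one server. Some vertices are \emph{pinned}, meaning that their frames are prescribed. The other frames are arbitrary.

Consider the group of tuples $(\bm\eta_a)$ of elements of $\mathfrak S$ with $\bm\eta_a=\mb I$ at pinned vertices. It acts on frames by $\mb g_a\mapsto\bm\eta_a\mb g_a$, and so it sends the label $\mb x$ of $a\to b$ to $\bm\eta_b\mb x\bm\eta_a^{-1}$. Call a set of edges \emph{loose} if, ignoring directions, it contains no cycle and no path between two pinned vertices. The group is transitive on the labelings of a loose set. Indeed, root each component at its pinned vertex, or anywhere if it has none, and choose the $\bm\eta_a$ outward from the root.

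\begin{Lemma}[Random Flows]\label{lem:flow}
Let $\Gamma$ be a connected frame graph with a source of frame $\mb I$ and a different vertex, the sink, of frame $\mb g$. Order the vertices by nonincreasing distance from the sink, and direct all edges forward. From any $\mb z\in\F_q^{2Q}$ the user can obtain $\mb g\mb z$ by linear operations, with one query and one downloaded vector per edge. For fixed frames and $\mb z$, the queries on a set of edges are jointly uniform if deleting that set leaves $\Gamma$ connected.
\end{Lemma}
\begin{IEEEproof}
Every vertex other than the sink has an outgoing edge, and the user visits these vertices in order. At a vertex it adds up the answers on the incoming edges, together with $\mb z$ at the source. It splits the sum into uniformly random summands, one for each outgoing edge. The server of that edge multiplies the summand by its label and returns the result.

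Write the query on $a\to b$ as $\mb g_a\mb f_{ab}$, so that the answer is $\mb g_b\mb f_{ab}$. Then $(\mb f_{ab})$ is a flow of value $\mb z$ from the source to the sink, and every such flow occurs with the same probability. The answers entering the sink therefore sum to $\mb g\mb z$. Each edge of the given set lies on a cycle that avoids the rest of the set. Adding an arbitrary vector around this cycle permutes the flows, and within the set it changes only that edge. Hence the flow on the set is uniform, and so are the queries.
\end{IEEEproof}

Lemma \ref{lem:flow} is expensive, so it will be used on only a few vectors. Most vectors are delivered by cancellation, as in Scheme I. However, servers that need the same vector now compute it from different inputs with different labels. Those inputs are again delivered by cancellation, which leads to a tree. The leaves of many trees are fed from a small number of shared \emph{hubs}.

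\subsection{Public Elements}
Let $0<\eps<1$ and $\kappa=\max\{K+X,T,2\}$. Use Lemma \ref{lem:lag} with $\tau=\chi=\kappa$ and $E=\lceil6\kappa/\eps\rceil$, so that $R=E+2\kappa$. Put $\delta=\eps/(6R(\kappa+1)^2)$.

There are finite graphs whose girth and connectivity are both arbitrarily large \cite[Sec.~11.2]{Diestel}. Fix a $(\kappa+1)$-connected graph $\Gamma$ of girth at least $2\kappa+2$, and let $\gamma$ be its number of edges. Take as source and sink two vertices that are farthest apart on a shortest cycle. Their distance exceeds $\kappa$.

All \emph{trees} have depth $\kappa+1$ and the same shape. A node of depth $s-1$ has $r_s$ \emph{bundles} of $\kappa+1$ children each. Here $r_s$ and the number $c_s$ of nodes of depth $s$ are defined by
\[
c_0=1,\qquad r_s=\text{the least power of two that is at least }c_{s-1}/\delta,\qquad c_s=c_{s-1}r_s(\kappa+1).
\]
Let $c=c_{\kappa+1}$ be the number of leaves. For a positive multiple $\Delta$ of $eER(\kappa+1)$, put
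\[
m=\Delta(c\Delta)^\kappa,\quad Z=2c(c\Delta)^\kappa,\quad J=\frac{m}{R(\kappa+1)},\quad d=\kappa^2(\kappa+2)\lceil\log_2(2mc)\rceil .
\]
We have $Z/J=2cR(\kappa+1)/\Delta$, and $d$ is logarithmic in $c\Delta$. So we can fix $\Delta$, polynomial in $1/\eps$, such that
\begin{equation}\label{eq:hubcost}
2\gamma\big(4+Z(d+1)\big)\le\eps J/3 .
\end{equation}

A \emph{batch} handles $JQ$ records. It has its own $R$ \emph{output servers}, its own $Z$ hubs, and $m$ trees, namely $\kappa+1$ trees for each pair $(j,n)\in[J]\times[R]$. A \emph{layout} is a finite collection of batches with the following data. Each bundle has a server as its \emph{owner}. Each leaf is assigned to a hub of its batch. For each $s\in[\kappa+1]$, the nodes of depth $s-1$ of all batches are partitioned into \emph{groups} of size $r_s$, and each group has a server as its \emph{sender}. The \emph{receiver} of a root with index $(j,n)$ is output server $n$ of its batch. The receiver of any other node is the owner of the bundle containing it. We require:
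\begin{enumerate}
\item[P1.] The $r_s$ bundles below a node of a group are owned by the sender of the group and by the receivers of its other $r_s-1$ nodes, one each.
\item[P2.] No server owns two bundles of the same batch.
\item[P3.] The leaves of a tree are assigned to distinct hubs. Every cycle in the incidence graph of trees and hubs contains more than $\kappa$ trees.
\end{enumerate}
The following lemma is proved in Appendix \ref{app:layout}.

\begin{Lemma}\label{lem:layout}
There is a layout satisfying P1--P3 whose numbers of batches and servers depend only on $\kappa$ and $\eps$ and are polynomial in $1/\eps$.
\end{Lemma}

\subsection{Storage Codes}\label{sec:store2}
Arrange the records of a batch in a $J\times Q$ array. Partition its positions into \emph{chunks}, each consisting of at most $J$ positions that carry the same record. At most $JQ/J+Q=2Q$ chunks are needed. Add empty chunks, with arbitrary records, to make exactly $2Q$. The records of the chunks form two pages. Let $\mb t_\phi\in\F_q^{2Q}$ be the vector of their values under $\phi$.

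Form the bipartite multigraph that joins the column of each position to its chunk. Its degrees are at most $J$, so by K\"onig's edge-coloring theorem \cite[Sec.~5.3]{Diestel} it has a proper edge coloring with $J$ colors. Each color $j$ matches all $Q$ columns to distinct chunks. Hence there is $\bm\sigma_j\in\mathfrak S$ such that, for all $\phi$, the $l$-th entry of $\mb P\bm\sigma_j\mb t_\phi$ is the value of $\phi$ at the position of color $j$ in column $l$. The desired evaluations of the batch are therefore
\begin{equation}\label{eq:batch}
\mb D\mb u,\qquad\text{where }\mb u=(\mb P\bm\sigma_j\mb t_\phi)_{j\in[J]}\in\F_q^{JQ},
\end{equation}
and $\mb D$ permutes the $J$ entries of each column of the array. The nonzero entries of $\mb D$ lie in a fixed pattern of $J^2Q$ places. Fix all these choices for each dataset.

The frame graph of the batch has three parts.
\begin{enumerate}
\item There are four copies of $\Gamma$. Their sources are pinned to $\mb I$. Their sinks are pinned to the four permutations that Lemma \ref{lem:page} gives for the two pages of chunk records.
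\item Each hub is the unpinned sink of a further copy of $\Gamma$, whose source is pinned to $\mb I$.
\item The trees are directed from children to parents, and each leaf is identified with its hub. A root with index $(j,n)$ is pinned to $\bm\sigma_j$.
\end{enumerate}
Each edge of each copy of $\Gamma$ is stored by a new server. The edges from a bundle to its parent are stored by the owner of the bundle.

In addition, cut the rows of $\mb D$ into $eE$ equal blocks, indexed by $(\ell,t)$. Choose a matrix polynomial $\mb F_{\ell,t}(\alpha)$ of degree at most $\kappa$, supported on the fixed pattern, whose value at $\beta_\ell$ is block $(\ell,t)$. Output server $n$ stores all $\mb F_{\ell,t}(\alpha_n)$.

If the layout has $b$ batches, then by P2 a server stores at most $4(\kappa+1)bMQ+eJ^2Q\le\mu bJMQ$ symbols, where $\mu=4(\kappa+1)+eJ$. Use $K\mu$ copies of the layout on disjoint sets of servers, and let $N_2$ be the total number of servers. Together the copies handle $KL_2Q$ records, where $L_2=\mu bJ$. For a multiple $L$ of $L_2Q$, repeat the construction $L/(L_2Q)$ times on the same servers. Each server then stores at most $ML$ symbols. If $N>N_2$, the remaining servers store nothing at this stage.

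Let $\mc R_{\mb W}$ be the set of words obtained from all choices of the unpinned frames and of the polynomials $\mb F_{\ell,t}$. The storage code of Scheme II is the one that Lemma \ref{lem:thin} produces from these sets. Its hypothesis is checked in Section \ref{sec:proof}.

\subsection{Construction of Scheme II}
The following steps are carried out for all batches in parallel, with independent randomness.

\emph{Step 1.} By Lemmas \ref{lem:page} and \ref{lem:flow}, the user obtains $\mb t_\phi$ from the first four copies of $\Gamma$.

\emph{Step 2.} The user draws $d$ independent uniform \emph{seeds} in $\F_q^{2Q}$. Each of the at most $2mc$ tree nodes is publicly given its own element $\xi$ of the extension of $\F_q$ of degree $\lceil\log_2(2mc)\rceil$. Write $(1,\xi,\ldots,\xi^{\kappa^2(\kappa+2)-1})$ as a vector of $\F_q^d$. The combination of the seeds with these coefficients is the \emph{noise} of the node. By the Vandermonde determinant, any $\kappa^2(\kappa+2)$ noise vectors are independent and uniform.

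A \emph{split} is either a bundle or the set of the $\kappa+1$ roots with the same index $(j,n)$. Every node lies in exactly one split. Define vectors $\mb z_a$ from the roots downward. The first $\kappa$ nodes of a split take their noise. The last node takes the vector that makes the sum over the split equal to the vector of the parent, or to $\mb t_\phi$ for a split of roots. The \emph{value} of node $a$ is $\mb u_a=\mb g_a\mb z_a$. For every bundle $\mc B$ below $a$,
\begin{equation}\label{eq:bundle}
\mb u_a=\sum_{a'\in\mc B}(\mb g_a\mb g_{a'}^{-1})\,\mb u_{a'} .
\end{equation}

\emph{Step 3.} By Lemma \ref{lem:flow}, the user applies the frame of each hub to $\mb t_\phi$ and to each seed. Every $\mb z_a$ is a fixed linear combination of these $d+1$ vectors. So the user can form the value of every leaf, which it sends to the receiver of that leaf.

\emph{Step 4.} For $s=\kappa+1,\ldots,1$, suppose that the receivers of the nodes of depth $s$ know their values. By \eqref{eq:bundle} and P1, the sender of a group of depth $s-1$ can compute the values of all its nodes. It answers with their sum. The receiver of a node $a$ in the group can compute all terms of this sum except $\mb u_a$. If $s\ge2$, the user forwards the sum to that receiver, which thereby learns $\mb u_a$. If $s=1$, the user keeps the sum.

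\emph{Step 5.} The values of the roots with index $(j,n)$ add up to $\bm\sigma_j\mb t_\phi$. From the sums it has kept, the user therefore forms $\mb u+\mb i_n$ for each $n\in[R]$, where $\mb u$ is as in \eqref{eq:batch} and $\mb i_n$ is known to output server $n$. It runs Lemma \ref{lem:lag} with the output servers, with all $\mb z_{\ell,t}=\mb u$ and $\mb o_{\ell,t}=\mb 0$. In the query \eqref{eq:rho} to server $n$ it uses $\mb u+\mb i_n$ in place of $\mb u$, and that server subtracts $\omega_t\lambda_\ell(\alpha_n)\mb i_n$. The outputs form $\mb D\mb u$.

All answers in Steps 1--4 are intermediate vectors and are padded as in Remark \ref{rem:pads}.

\subsection{Illustrative Example}\label{sec:ex2}
Lemmas \ref{lem:page}, \ref{lem:thin} and \ref{lem:flow} alone already exceed \eqref{eq:old} on a small system. Let $K=X=T=1$. Store the two permutations of a page on two $6$-cycles, each with opposite pinned source and sink, and give server $i\in[6]$ the $i$-th edge of both. Two uses of Lemma \ref{lem:flow} deliver the $Q$ padded evaluations for a download of $24Q$ symbols. One server then sends the $Q$ symbols of their pad. Deleting one edge leaves a $6$-cycle connected, and any two of its edges are loose. With eight such sets of servers, each server stores at most $ML$ symbols, so Lemma \ref{lem:thin} applies. Thus $N=48$ servers achieve the rate $1/25$ for all functions. The rate \eqref{eq:old} is $1/48$ for $G=46$ and is not positive for larger $G$.

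\section{Feasibility and Performance of the Proposed Schemes}\label{sec:proof}
Call a scheme \emph{feasible} if it is correct and satisfies \eqref{eq:storage}--\eqref{eq:server} with all functions $\F_q^M\to\F_q$ as candidates.

\begin{Theorem}\label{thm:one}
Fix $K,X,T,B,U$, and let $0<\eps<1$. For all $N\ge N_1=O(\eps^{-2X-3})$, all $q$ and $M$, and every multiple $L$ of $L_1q^M$, Scheme I is feasible. It uses $2X+2$ rounds and achieves
\[
H(\mb y_n)\le(1+\eps)ML,\qquad R_p\ge1-\eps,\qquad R_s\le2\eps .
\]
The numbers $N_1$ and $L_1$ do not depend on $q$ or $M$.
\end{Theorem}
\begin{IEEEproof}
We check the requirements in turn.

\subsubsection*{Recovery and $X$-Security}
The Lagrange part gives recovery. By \eqref{eq:hold}, any $X$ servers hold at most $X$ factors of each page. They therefore miss at least one of the $X+1$ factors of each of $\bm\pi$ and $\bm\pi'$. Given $\mb W$ and the Lagrange part, the factors they hold are independent and uniform. This proves \eqref{eq:storage}.

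\subsubsection*{Correctness}
In every round a committee has at most $B$ wrong and $U$ missing answers. By Lemmas \ref{lem:lag} and \ref{lem:cancel}, all messages are decoded correctly. By Lemma \ref{lem:page}, the vectors $\mb u_{h+1,j}$ form $\mb V$.

\subsubsection*{User-Privacy and Server-Privacy}
Each use of Lemma \ref{lem:lag} has fresh randomness. Hence the queries to any $\tau$ servers are uniform given $\theta,\mb W,\mb y_{[N]}$ and $\mc F$, which proves \eqref{eq:user}. Now fix $\theta,\mb W,\mb y_{[N]}$ and $\mc G$. The outputs of these uses are independent uniform padded vectors and the parts of $\mb V$. The law of the answers depends only on these outputs, which proves \eqref{eq:server}.

\subsubsection*{Storage and Rates}
A server stores at most one permutation for each of the $LK/(CQ)$ pages of its cluster. This adds at most $4MLK/C\le\eps ML$ symbols. In one instance, each of the first $h$ rounds delivers $r^{h-1}$ vectors of length $2Q$, and the last round delivers $r^hQ$ evaluations. So there are $2h/r\le\eps/2$ intermediate symbols per evaluation. Since $R/E\le1+\eps/2$ and $\tau/E\le\eps/2$,
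\[
R_p\ge(1+\eps/2)^{-2}\ge1-\eps,\qquad R_s\le\frac\eps2+\frac\eps2\Big(1+\frac\eps2\Big)\le2\eps .
\]
This completes the proof.
\end{IEEEproof}

\begin{Theorem}\label{thm:two}
Fix $K,X,T$, let $B=U=0$, and let $0<\eps<1$. For all $N\ge N_2$, all $q$ and $M$, and every multiple $L$ of $L_2q^M$, Scheme II is feasible and achieves
\[
H(\mb y_n)\le ML+O(N+\log(ML)),\qquad R_p\ge1-\eps,\qquad R_s\le\eps .
\]
The numbers $N_2$ and $L_2$ depend only on $K,X,T,\eps$ and are polynomial in $1/\eps$.
\end{Theorem}
\begin{IEEEproof}
The claim about $N_2$ and $L_2$ follows from Lemma \ref{lem:layout} and Section \ref{sec:store2}. We prove correctness and privacy for every fixed word of $\mc R_{\mb W}$, so that they hold whichever word the encoder picks.

\subsubsection*{Storage, Recovery and $X$-Security}
We verify the hypothesis of Lemma \ref{lem:thin}. Let $\mc H$ be the product, over all batches, of two groups. The first is the group of tuples $(\bm\eta_a)$ of the frame graph. The second adds to each $\mb F_{\ell,t}$ a polynomial of degree at most $\kappa$ that is supported on the pattern and vanishes at $\beta_\ell$. The group $\mc H$ acts on each server's content separately and preserves each $\mc R_{\mb W}$. The second group is transitive on the values of the $\mb F_{\ell,t}$ at any $\kappa$ points $\alpha_n$. It remains to show that the edges stored by any $\kappa$ servers are loose in each batch.

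By P2, each of these servers contributes at most one bundle or one edge of a copy of $\Gamma$. A copy of $\Gamma$ meets the rest of the graph at most in its sink. Its girth and the distance from its source to its sink both exceed $\kappa$. So the stored edges contain no cycle through an edge of such a copy, and no path from a pinned vertex of a copy to another pinned vertex.

A path from a root to another pinned vertex must reach a hub, and hence uses $\kappa+1$ bundles, which is too many. A cycle of tree edges must alternate between hubs and paths inside trees. By P3, each incidence between a tree and a hub corresponds to a single edge. The cycle thus gives a closed trail in the incidence graph, and this trail contains a cycle. By P3 it meets more than $\kappa$ trees, so again more than $\kappa$ bundles are used. Hence the edges are loose. Lemma \ref{lem:thin} now gives \eqref{eq:storage} and the storage bound.

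\subsubsection*{Correctness}
Steps 1--5 deliver $\mb D\mb u$ for every batch. By \eqref{eq:batch}, these vectors form $\mb V$.

\subsubsection*{User-Privacy}
Fix $\theta,\mb W,\mb y_{[N]},\mc F$ and a set $\mc T$ of at most $\kappa$ servers, and ignore the pads by Remark \ref{rem:pads}. Deleting $\kappa$ edges leaves $\Gamma$ connected. By Lemmas \ref{lem:flow} and \ref{lem:lag}, the queries that $\mc T$ receives on copies of $\Gamma$ and in Step 5 are therefore jointly uniform given all seeds.

The other queries to $\mc T$ are leaf values and forwarded sums, and they are determined by the seeds. By P1 and \eqref{eq:bundle}, each of them is a function of $\mb y_{\mc T}$ and of the values in the bundles owned by $\mc T$. It suffices to show that the joint law of these values depends only on $\mb y_{\mc T}$. Different batches are independent, so consider one batch.

In this batch $\mc T$ owns at most $\kappa$ bundles. Let $\mc A$ be the set of their parents, so that $|\mc A|\le\kappa$. The values in these bundles and on $\mc A$ depend on at most $\kappa(\kappa+2)$ splits, and hence on at most $\kappa^2(\kappa+2)$ noise vectors. We may therefore compute their law as if all noise vectors were independent. Reveal these values split by split, from the roots downward. There are two cases.
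\begin{itemize}
\item The split is not owned by $\mc T$. Only its nodes in $\mc A$ are revealed, which is at most $\kappa$ of its $\kappa+1$ nodes. Their vectors $\mb z_a$ are jointly uniform and independent of everything revealed before. So are their values, since frames are invertible.
\item The split is a bundle owned by $\mc T$. The value of its parent has already been revealed. Its values are uniform subject to \eqref{eq:bundle}, and the coefficients of \eqref{eq:bundle} are part of $\mb y_{\mc T}$.
\end{itemize}
This describes the joint law using only $\mb y_{\mc T}$, which proves \eqref{eq:user}.

\subsubsection*{Server-Privacy}
Fix $\theta,\mb W,\mb y_{[N]}$ and $\mc G$. The answers in Steps 1--4 are independent and uniform by Remark \ref{rem:pads}. Given them, the law of the answers in Step 5 depends only on $\mb V$, by Lemma \ref{lem:lag}. This proves \eqref{eq:server}.

\subsubsection*{PPC Rate and Secrecy Rate}
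A batch yields $JQ$ evaluations. Steps 1 and 3 download $\gamma(4+Z(d+1))$ vectors of length $2Q$. By \eqref{eq:hubcost}, this is at most $\eps/3$ symbols per evaluation. Step 4 downloads one vector per group, that is, $\sum_sc_{s-1}/r_s\le(\kappa+1)\delta$ vectors per tree. Per evaluation this is at most
\[
\frac{2m(\kappa+1)\delta}{J}=2R(\kappa+1)^2\delta=\frac\eps3
\]
symbols. Step 5 downloads $R/E\le1+\eps/3$ symbols per evaluation. Hence $R_p\ge1/(1+\eps)\ge1-\eps$. The pads use at most $2\eps/3$ common random symbols per evaluation, and Step 5 uses $2\kappa/E\le\eps/3$. Hence $R_s\le\eps$.
\end{IEEEproof}

\section{Performance Comparison}\label{sec:comp}
Table \ref{tab} compares the schemes for fixed $K,X,T,B,U$ with $K+X\ge2$. The precomputation row stores the evaluations of a basis of the candidate functions and applies \cite{Zhu} with $G=1$. Here $F$ is the size of that basis, which can be as large as $\min\{\binom{M+G}{G},q^M\}$.

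\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\caption{Comparison of PPC schemes}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
Scheme & Storage per server & PPC rate & Servers needed & Adaptive\\ \hline
Raviv and Karpuk \cite{RK} & $ML$ & $\frac{K}{G(K+X-1)+1}R_{\mathrm{Lag}}$ & $\Omega(G)$ & No\\ \hline
Zhu \emph{et al.} \cite{Zhu} & $ML$ & $1-\eps$ & $\Theta(G/\eps)$ & No\\ \hline
Precomputation & $FL$ & $1-\eps$ & $\Theta(1/\eps)$ & No\\ \hline
Scheme I & $(1+\eps)ML$ & $1-\eps$ & $O(\eps^{-2X-3})$ & Yes\\ \hline
Scheme II ($B=U=0$) & $ML+O(N+\log(ML))$ & $1-\eps$ & $\mathrm{poly}(1/\eps)$ & Yes\\ \hline
\end{tabular}
\end{table}

The main differences are the following.
\begin{enumerate}
\item Let $B=U=0$ and $G=\lfloor(N-T-1)/(K+X-1)\rfloor$. Then $0<R_{\mathrm{Lag}}\le(K+X-1)/N$. Theorem \ref{thm:two} gives the rate $1-O(N^{-a})$ for some $a=a(K,X,T)>0$ and for every $M$, and its storage divided by $ML$ tends to one as $L\to\infty$. So the conjectured optimality of \eqref{eq:old} fails in the model of Section \ref{sec:model}, by a gap that tends to the largest possible value. It also fails in the limit $M\to\infty$.
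\item Both schemes work over every field, including $\F_2$, and their secrecy rates tend to zero with $\eps$. For $X=0$, the rate and storage in Theorem \ref{thm:one} can also be obtained by replicating raw records within committees. Theorem \ref{thm:two} is new in that case too, which is the setting of \cite{Karpuk,Obead}.
\item Arbitrary functions can also be handled without interaction, through distributed point functions \cite{DPF,DengZhang} or private simultaneous messages \cite{PSM}. To our knowledge, for a fixed number of servers these methods need storage or download per record that is superlinear in $M$.
\item The scheme of \cite{Zhu} is better in several other respects. It allows short files, and its upload per evaluation vanishes as the files grow. Here the user tabulates $\phi$, the file length is at least $q^M$, and the upload per evaluation is a large constant, although one that is independent of $G$ and $M$. The threshold $N_2$ is very large, and the encoder of Lemma \ref{lem:thin} is not efficient.
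\end{enumerate}

\section{Conclusion}\label{sec:concl}
We have shown that symmetric private computation need not pay for the degree of the function. With joint encoding and adaptive queries, a fixed number of servers can compute every function at a rate close to one, at essentially the MDS storage size. Several questions remain. We do not know the exact capacity for a fixed $N$, or whether the additive term in Theorem \ref{thm:two} can be removed. We also do not know whether adaptivity is necessary, or whether files of length polynomial in $M$ suffice for polynomials of fixed degree.

\appendices
\section{Proof of Lemma \ref{lem:thin}}\label{app:thin}
Put $A=q^{ML}$, so that there are $A^K$ datasets. Multiply each $\mc Y_n$ by a cyclic group so that $A\le|\mc Y_n|\le2A$. Let the new coordinates be unconstrained in $\mc R_{\mb W}$, and enlarge $\mc H$ by their translations. The hypotheses on $\mc H$ and $\mc R_{\mb W}$ still hold. By transitivity, a uniform element of $\mc H$ sends any fixed word to a word that is uniform on any $K+X$ coordinates.

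\emph{Step 1: Small supports.} For each $\mb W$, consider the distributions on $\mc R_{\mb W}$ that are uniform on every set of $X$ coordinates. They are the nonnegative solutions of a system of at most $\binom NX(2A)^X\le4^NA^X$ linear equations. The uniform distribution on an orbit is a solution. As in \cite{KM}, take a basic feasible solution $p_{\mb W}$. Its support has at most $4^NA^X$ words.

\emph{Step 2: Short lists.} Move each $p_{\mb W}$ by an independent uniform element of $\mc H$. It remains supported on $\mc R_{\mb W}$ and uniform on any $X$ coordinates. Fix a set $\mc K$ of $K+X$ coordinates and a word $y_{\mc K}$ on them. The \emph{list} of $(\mc K,y_{\mc K})$ is the set of datasets whose moved support contains an extension of $y_{\mc K}$. Datasets belong to this list independently, each with probability at most $4^NA^X/A^{K+X}$. These probabilities sum to at most $4^N$. Put
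\[
\Lambda=6\cdot4^N+\lceil N\log_2(4A)\rceil .
\]
The list has at least $\Lambda$ members with probability at most $4^{N\Lambda}/\Lambda!\le(3\cdot4^N/\Lambda)^\Lambda\le2^{-\Lambda}$. There are at most $(4A)^N<2^\Lambda$ pairs $(\mc K,y_{\mc K})$. We can therefore fix the group elements so that every list has fewer than $\Lambda$ members.

\emph{Step 3: A short tag.} To encode $\mb W$, draw a word $y$ from its moved distribution. At most $2^N\Lambda$ other datasets occur in the lists of the pairs $(\mc K,y_{\mc K})$. View datasets as polynomials over $\F_q$ of degree less than $MLK$. Let $\mathbb L$ be the smallest extension of $\F_q$ with more than $2^N\Lambda MLK$ elements. Then there is a point $\xi\in\mathbb L$ at which $\mb W$ differs from all these other datasets. Share the tag $(\xi,\mb W(\xi))$ by Shamir's scheme \cite{Shamir} over $\mathbb L$, with polynomials of degree at most $X$. Server $n$ stores $y_n$ and its share of the tag.

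For every $\mb W$, any $X$ servers see uniform coordinates of $y$ and independent uniform shares. This gives $X$-security. Any $K+X$ servers recover the tag, and $\mb W$ is the only dataset in their list that agrees with it. This gives recovery. Each server stores at most $ML+1+2\log_q|\mathbb L|=ML+O(N+\log(ML))$ symbols. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:layout}}\label{app:layout}
\emph{Step 1: Property P3.} Take a maximal family of $c$-subsets of the $Z$ hubs such that each hub lies in at most $\Delta$ subsets and each cycle of the incidence graph contains more than $\kappa$ subsets. Call two hubs \emph{close} if they are joined by a path through at most $\kappa-1$ subsets. A hub is close to at most $\sum_{i<\kappa}(c\Delta)^i\le(c\Delta)^\kappa$ hubs, counting itself.

Suppose that $Z/2=c(c\Delta)^\kappa$ hubs each lay in fewer than $\Delta$ subsets. We could then greedily pick $c$ of them, no two close, and add this subset to the family, contrary to maximality. So more than $Z/2$ hubs lie in $\Delta$ subsets, and the family has at least $Z\Delta/(2c)=m$ members. In every batch, assign the leaves of the $i$-th tree bijectively to the $i$-th member.

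\emph{Step 2: Properties P1 and P2.} Start with one batch and its output servers, with no owners assigned. For $s=1,\ldots,\kappa+1$, suppose that we have a system in which the groups of depth less than $s-1$, and the owners of the bundles below them, have been chosen so that P1 and P2 hold. All nodes of depth $s-1$ then have receivers.

Let $p$ be the least power of two that is at least $r_s$ and at least the number of these nodes in the system. Take $p^2$ disjoint copies of the system, including its servers, indexed by the points of the affine plane $\F_p^2$. Give each node of depth $s-1$ of the original system its own direction in this plane. Cut every line of that direction into sets of $r_s$ points. The copies of the node at the points of one such set form a group. Give each group a new server as its sender, and assign the bundles below its nodes as P1 prescribes.

To check P2, fix a copy $x$. Its old bundles are owned by servers of copy $x$. Each new bundle is owned by a new sender or by a server of another copy $x'$. A sender owns at most one bundle in copy $x$. The direction of the line through $x$ and $x'$ belongs to at most one node, so the servers of copy $x'$ together own at most one bundle in copy $x$. Hence P2 is preserved.

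\emph{Step 3: Size.} If a system has $b$ batches, then $p\le2bmc$, so the next system has at most $4b^3(mc)^2$ batches. There are $\kappa+1$ stages, and $m$ and $c$ are polynomial in $1/\eps$. The final number of batches is therefore polynomial in $1/\eps$. There are $R$ output servers and at most $2mc$ senders per batch, so the same holds for the number of servers. \hfill$\blacksquare$

\end{document}
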